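\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rg}{\operatorname{Range}\Gamma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Lo}{\mathcal{L}_{\circ}}
\newcommand{\Lop}{\mathcal{L}_{\circ+}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}
\title{On the global behavior of the Pavon--Ferrante algorithm for Kullback-Leibler approximation of spectral densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
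The Pavon--Ferrante algorithm is an iteration on $n\times n$ density matrices for approximating a spectral density under moment constraints. Ferrante, Ramponi and Ticozzi proved that it converges locally and conjectured that it converges globally. We settle the conjecture for every filter bank and every prior: the iteration converges to a solution from all positive definite initial conditions if and only if $I/n$ is already a solution. In all other cases, an open set of trajectories converges to rank-one matrices that violate the constraints. Failure can occur even from $I/n$. On the positive side, we give an explicit region of attraction, and we prove that a parameter-free correction, executed only finitely many times, yields global convergence at an explicit geometric rate.
\end{abstract}

\section{Introduction}

In the approach to spectral estimation of Byrnes, Georgiou and Lindquist \cite{BGL}, the data consist of the state covariance of a bank of filters. Georgiou and Lindquist \cite{GL} proposed to select, among the spectra compatible with these data, the one closest to a prior in the Kullback-Leibler sense. The optimum is determined by a Hermitian Lagrange multiplier, which has to be found numerically. For this task Pavon and Ferrante \cite{PF} introduced an iteration on positive definite matrices of unit trace that needs neither a step size nor a Hessian.

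Ferrante, Ramponi and Ticozzi \cite{FRT} showed, by a center manifold argument, that the set $\Lop$ of positive definite solutions is locally asymptotically stable. They conjectured that its closure is globally asymptotically stable, and that the rank-one projections outside this closure are unstable equilibria. Baggio \cite{Baggio} later proved that the dual cost never increases and that every trajectory approaches the set of fixed points. That set, however, contains many singular matrices that are not solutions. He left convergence to a solution open, and suggested enforcing it by corrections that do not alter the spectral estimate.

The same iteration has recently appeared in quantum tomography as the iterated Petz map. For tomographically complete measurements, Murk {\em et al.}\ \cite{Murk} prove that either the iterates converge to the optimum or their determinant tends to zero, and they illustrate convergence to non-optimal singular states. Sidajaya {\em et al.}\ \cite{Sidajaya} study such failures numerically and propose an explanation for them. Spurious fixed points of a related iteration are constructed in \cite{Oberender}. Thus the possibility of failure is known in tomography. These works do not decide the conjecture of \cite{FRT}, where the solutions form an affine family that always contains both positive definite and rank-one matrices. In particular, the sufficient condition for convergence in \cite{Murk}, a level set free of singular matrices, is never met here.

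Our main result, Theorem \ref{main}, is a necessary and sufficient condition for global convergence: {\em the conjecture holds exactly when $I/n$ is itself a solution}. Otherwise the closure of $\Lop$ is not even locally attractive. Along the way we strengthen the theorem of \cite{FRT} to an explicit region of attraction with an explicit rate. We also carry out Baggio's suggestion. Theorem \ref{global} shows that finitely many corrections suffice for convergence from every positive definite initial condition, at a geometric rate that does not depend on that condition. A different multiplicative update, based on matrix logarithms, is known to converge globally in the tomography problem with an $O(1/k)$ guarantee \cite{LCL}.

Section \ref{sec:BG} fixes the setting. Section \ref{sec:GA} contains the analysis of the iteration and the main result. Section \ref{sec:EX} gives an example of failure from $I/n$, and Section \ref{sec:CI} treats the corrected iteration. Conclusions are drawn in Section \ref{sec:C}, and one estimate is deferred to the Appendix.

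{\em Notation.} Integrals are taken over the unit circle $\T$ with respect to $d\vartheta/2\pi$, and functions on $\T$ are also regarded as functions of the angle $\vartheta$. The set $C_+(\T)$ consists of the continuous positive functions. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the operator (or Euclidean) and Frobenius norms, and $\dist$ refers to the latter. The smallest eigenvalue of a Hermitian matrix $\Lambda$ is $\lambda(\Lambda)$. We write $\PP$ for the set of $n\times n$ positive semidefinite matrices of unit trace, and $\PP_+$ for the positive definite ones. Subsets of $\PP$ carry the relative topology.

\section{Problem formulation and background material}\label{sec:BG}

Let $G(z)=(zI-A)^{-1}B$, where $A\in\C^{n\times n}$ has its spectrum in the open unit disc, $B\in\C^{n\times1}$, the pair $(A,B)$ is reachable, and $n\ge2$. As in \cite{FRT}, the covariance is normalized to $I$ and the prior $\Psi\in C_+(\T)$ to $\int\Psi=1$.

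\begin{problem}\label{AP}
Minimize $\int\Psi\log(\Psi/\Phi)$ over all $\Phi\in C_+(\T)$ such that $\int G\Phi G^*=I$.
\end{problem}

Let $\Gamma$ be the map $\Phi\mapsto\int G\Phi G^*$ on real continuous functions. We assume throughout that the problem is feasible, so that $I\in\Rg$. In \cite{FRT} the matrix $A$ is also taken to be singular. Our results hold with or without that assumption.

\subsection{The dual problem}

Since $G$ does not vanish on $\T$, we may set $g:=G/\|G\|$ and, for Hermitian $\Lambda$,
$$
q_\Lambda:=g^*\Lambda g,\qquad m(\Lambda):=\min_\T q_\Lambda .
$$
When $m(\Lambda)>0$, define
$$
R(\Lambda):=\int G\frac{\Psi}{G^*\Lambda G}G^*=\int\Psi\,\frac{gg^*}{q_\Lambda},\qquad
\J(\Lambda):=\tr\Lambda-\int\Psi\log G^*\Lambda G .
$$
We call $\Lambda$ a {\em solution} if $m(\Lambda)>0$ and $R(\Lambda)=I$. The solutions form the set $\Lo$, and the positive definite ones form $\Lop$. We use the following known facts.

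\begin{itemize}
\item[(F1)] (\cite{GL,FPR}; see \cite[Sec.~II]{FRT}.) A solution $\Lambda_\circ$ exists, it has unit trace, and $\Psi/(G^*\Lambda_\circ G)$ is the unique solution of Problem \ref{AP}. Moreover $\Lo=\Lambda_\circ+(\Rg)^\perp$. The space $(\Rg)^\perp$ consists of the Hermitian $X$ with $q_X\equiv0$, and all its elements are traceless.
\item[(F2)] (\cite[Sec.~III-A]{FRT}.) If $m(\Lambda)>0$, there is $x\in\C^n$ with $q_{xx^*}=q_\Lambda$.
\item[(F3)] (\cite[Sec.~III-A]{FRT}.) The set $\Lop$ is nonempty.
\end{itemize}

Fix $\Lambda_\circ\in\Lop$ and put $q_\circ:=q_{\Lambda_\circ}$. By convexity, the closure of $\Lop$ is $\Lo\cap\PP$. On the set $\MM:=\{\Lambda\in\PP:\ m(\Lambda)>0\}$, which contains $\PP_+$, the optimality gap is
$$
V(\Lambda):=\J(\Lambda)-\J(\Lambda_\circ)=\int\Psi\log\frac{q_\circ}{q_\Lambda}.
$$
Our estimates involve two constants that depend only on $G$ and $\Psi$:
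$$
\kappa:=\lambda\Big(\int\Psi gg^*\Big),\qquad
\sigma:=\min\Big\{\int\Psi q_X^2:\ X\in\Rg,\ \|X\|_F=1\Big\}.
$$
Reachability gives $0<\kappa\le1/n$, and (F1) gives $0<\sigma\le1$.

\begin{lem}\label{convex}
For every $\Lambda\in\MM$,
$$
\frac\sigma2\dist(\Lambda,\Lo)^2\le V(\Lambda)\le\min\Big\{\frac{\|R(\Lambda)-I\|_F^2}{2\sigma},\ \log\frac1{m(\Lambda)}\Big\}.
$$
\end{lem}
\begin{IEEEproof}
Let $X:=\Lambda_\circ-\Lambda$ and let $Y$ be its orthogonal projection onto $\Rg$. Then $q_X=q_Y$ and $\|Y\|_F=\dist(\Lambda,\Lo)$. Put $\phi(t):=\J(\Lambda+tX)$ for $t\in[0,1]$. Since $0<q_{\Lambda+tX}\le1$,
$$
\phi''(t)=\int\Psi\,\frac{q_X^2}{q_{\Lambda+tX}^2}\ge\sigma\|Y\|_F^2 .
$$
As $\phi'(1)=0$, the lower bound follows. The matrix $E:=R(\Lambda)-I$ lies in $\Rg$, so $\phi'(0)=-\tr(EX)=-\tr(EY)$. Hence
$$
V(\Lambda)\le\|E\|_F\|Y\|_F-\frac\sigma2\|Y\|_F^2\le\frac{\|E\|_F^2}{2\sigma}.
$$
The logarithmic bound follows from $q_\circ\le1$.
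\end{IEEEproof}

\subsection{Iterative algorithm}

The Pavon--Ferrante algorithm is
\begin{equation}\label{PF}
\Lambda_{k+1}=\Theta(\Lambda_k),\qquad \Theta(\Lambda):=\Lambda^{1/2}R(\Lambda)\Lambda^{1/2},\qquad\Lambda_0\in\PP_+ .
\end{equation}
For $\Lambda\in\MM$ we have $m(\Lambda)\le q_\Lambda\le1$, and therefore
\begin{equation}\label{basic}
\tr(\Lambda R(\Lambda))=1,\qquad \kappa I\le R(\Lambda)\le\frac{I}{m(\Lambda)},\qquad
\kappa\Lambda\le\Theta(\Lambda)\le\frac{\Lambda}{m(\Lambda)} .
\end{equation}
Thus $\Theta$ maps $\PP_+$ into itself, and it fixes every rank-one projection in $\MM$. Notice also that $\lambda(\Lambda)\le m(\Lambda)$, that both are $1$-Lipschitz functions of $\Lambda$ in operator norm, and that $R$ is continuous on $\MM$.

\section{Global analysis of the iteration}\label{sec:GA}

We first show that trajectories which keep away from singular matrices converge geometrically to a solution. We then identify singular matrices that trap trajectories, and finally determine when such matrices exist.

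\subsection{A quantitative descent estimate}

The symmetrization leading to (\ref{sym}) below is the argument by which Baggio \cite{Baggio} proved monotonicity, used with a different weight. The passage from descent to a bound on the step length is the standard {\L}ojasiewicz device; see, e.g., \cite{AMA}.

\begin{lem}\label{descent}
Let $\Lambda\in\PP_+$, and write $\lambda=\lambda(\Lambda)$, $m=m(\Lambda)$, $V=V(\Lambda)$ and $V_+=V(\Theta(\Lambda))$. Then
\begin{align}
V_+&\le(1-\sigma m\lambda)V,\label{rate}\\
\|\Theta(\Lambda)-\Lambda\|_F&\le\sqrt{\frac{8}{\sigma m^2\lambda}}\,\big(\sqrt V-\sqrt{V_+}\big).\label{length}
\end{align}
\end{lem}
\begin{IEEEproof}
Put $R:=R(\Lambda)$, $E:=R-I$ and $\delta^2:=\tr(\Lambda^{1/2}E\Lambda^{1/2}E)$, with $\delta\ge0$. In an eigenbasis of $\Lambda$, with eigenvalues $\lambda_i\in[\lambda,1]$,
$$
\delta^2=\sum_{i,j}\sqrt{\lambda_i\lambda_j}\,|E_{ij}|^2,\qquad
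\|\Theta(\Lambda)-\Lambda\|_F^2=\sum_{i,j}\lambda_i\lambda_j|E_{ij}|^2 .
$$
Together with Lemma \ref{convex}, this gives
\begin{equation}\label{delta}
\|\Theta(\Lambda)-\Lambda\|_F\le\delta,\qquad\delta^2\ge\lambda\|E\|_F^2\ge2\sigma\lambda V .
\end{equation}

Let $f:=q_{\Theta(\Lambda)}/q_\Lambda$, so that $V-V_+=\int\Psi\log f$. By (\ref{basic}), $0<f\le1/m$ and
$$
\int\Psi f=\tr(\Theta(\Lambda)R)=1+\delta^2 .
$$
We claim that $a:=\int\Psi/f\le1$. Define $Z:=\Lambda^{1/4}gg^*\Lambda^{1/4}/q_\Lambda$ and $H(\vartheta,\omega):=\tr(Z(\vartheta)Z(\omega))$. The kernel $H$ is symmetric and nonnegative. Furthermore $\tr(\Lambda^{1/2}Z)\equiv1$, and $f(\vartheta)=\int H(\vartheta,\cdot)\Psi$. Let $Y:=\int\Psi Z/f$. Since $a=\tr(\Lambda^{1/2}Y)$ and $\|\Lambda^{1/2}\|_F=1$,
\begin{equation}\label{sym}
a^2\le\|Y\|_F^2=\iint\frac{\Psi(\vartheta)\Psi(\omega)H(\vartheta,\omega)}{f(\vartheta)f(\omega)}
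\le\iint\frac{\Psi(\vartheta)\Psi(\omega)H(\vartheta,\omega)}{f(\vartheta)^2}=a .
\end{equation}
The second inequality uses $2uv\le u^2+v^2$ and the symmetry of $H$. The claim follows.

For $s>0$ we have $s-1-\log s=\int_1^s(1-\xi^{-1})\,d\xi\ge(s-1)^2/(2\max\{1,s\})$. Taking $s=1/t$ yields
$$
\log t\ge1-\frac1t+\frac m2\Big(t-2+\frac1t\Big),\qquad 0<t\le\frac1m .
$$
Setting $t=f$ and integrating against $\Psi$, we obtain
\begin{equation}\label{gain}
V-V_+\ge\Big(1-\frac m2\Big)(1-a)+\frac m2\delta^2\ge\frac m2\delta^2 .
\end{equation}
Now (\ref{rate}) follows from (\ref{delta}). If $V=0$, then $\Lambda\in\Lo$ and (\ref{length}) is trivial. Otherwise
$$
\delta\le\frac{2(V-V_+)}{m\delta}\le\frac{2(V-V_+)}{m\sqrt{2\sigma\lambda V}}\le\frac{4(\sqrt V-\sqrt{V_+})}{m\sqrt{2\sigma\lambda}},
$$
which proves (\ref{length}).
\end{IEEEproof}

\begin{cor}\label{interior}
If a trajectory of (\ref{PF}) satisfies $\ell:=\inf_k\lambda(\Lambda_k)>0$, then it converges geometrically to a point of $\Lop$.
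\end{cor}
\begin{IEEEproof}
By (\ref{rate}), $V(\Lambda_k)\le(1-\sigma\ell^2)^kV(\Lambda_0)$. By (\ref{length}), the sum of the step lengths from time $k$ on is at most $(8V(\Lambda_k)/(\sigma\ell^3))^{1/2}$. The limit is at least $\ell I$ and has zero gap.
\end{IEEEproof}

\subsection{An explicit region of attraction}

\begin{theo}\label{basin}
Let $\Lambda_0\in\PP_+$, $\lambda=\lambda(\Lambda_0)$ and $m=m(\Lambda_0)$. Suppose that $V(\Lambda_0)\le\sigma m^2\lambda^3/256$; this holds in particular if $\|R(\Lambda_0)-I\|_F\le\sigma m\lambda^{3/2}/12$. Then (\ref{PF}) converges to some $\Lambda_\infty\in\Lop$, and
$$
\|\Lambda_k-\Lambda_\infty\|_F\le\frac{8}{m}\sqrt{\frac{V(\Lambda_0)}{\sigma\lambda}}\ \Big(1-\frac{\sigma m\lambda}4\Big)^{k/2},\qquad k\ge0 .
$$
\end{theo}
\begin{IEEEproof}
The sufficient condition comes from Lemma \ref{convex}. Assume that $\lambda(\Lambda_j)\ge\lambda/2$ and $m(\Lambda_j)\ge m/2$ for all $j\le k$. Summing (\ref{length}) gives
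$$
\|\Lambda_{k+1}-\Lambda_0\|_F\le\frac8m\sqrt{\frac{V(\Lambda_0)}{\sigma\lambda}}\le\frac\lambda2\le\frac m2 ,
$$
so both bounds also hold at time $k+1$. By induction they hold at all times. Corollary \ref{interior} gives convergence, and the estimate follows from (\ref{rate}) and from summing (\ref{length}) from time $k$ on.
\end{IEEEproof}

Since $V$ is continuous and vanishes on $\Lop$, this contains the local stability theorem of \cite{FRT}.

\subsection{Rank-one projections that trap trajectories}

From (\ref{PF}) we have
\begin{equation}\label{det}
\det\Lambda_{k+1}=\det R(\Lambda_k)\,\det\Lambda_k .
\end{equation}
Hence no trajectory converges to a singular $P\in\MM$ with $\det R(P)>1$. We shall prove that, for rank-one $P$, the opposite inequality creates a trap. The difficulty is that $\det R(P)<1$ controls only the product of the small eigenvalues, whereas each of them must decay. This is arranged by a suitable choice of basis.

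Let $R>0$ be written in an orthonormal basis $u_1,\dots,u_n$, and let $1\le r<n$. Performing $r$ steps of symmetric Gaussian elimination gives
\begin{equation}\label{LDL}
R=M\diag(d_1,\dots,d_r,S)M^* .
\end{equation}
Here $M$ is unit lower triangular, and its nonzero off-diagonal entries lie in the first $r$ columns and are bounded by $\|R\|/\lambda(R)$. Let $Q_j$ be the orthogonal projection onto the span of $u_1,\dots,u_j$. Then $d_1\cdots d_j$ is the determinant of the compression of $R$ to the range of $Q_j$, and $S^{-1}$ is the compression of $R^{-1}$ to $\ker Q_r$. Consequently the $d_j$ and $\|S\|$ are continuous functions of $(R,Q_1,\dots,Q_r)$.

The next lemma is an elementary relative of Horn's theorem on triangular matrices with prescribed diagonal and singular values \cite{Horn}.

\begin{lem}\label{flag}
Let $R>0$ and $\|x\|=1$, with $x^*Rx=1$ and $\det R<1$. Then there are $r<n$ and an orthonormal basis with $u_1=x$ for which
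$$
1=d_1>d_2>\dots>d_r>\|S\| .
$$
\end{lem}
\begin{IEEEproof}
We increase $r$ while maintaining $d_1>\dots>d_r$ and $\det S<d_r^{\,n-r}$. These hold for $r=1$. If $\|S\|<d_r$ we stop, and this certainly happens if $r=n-1$. Otherwise
$$
\lambda(S)\le(\det S)^{1/(n-r)}<d_r\le\|S\| .
$$
We can then rotate the last $n-r$ basis vectors so that the first diagonal entry $d_{r+1}$ of $S$ lies strictly between $(\det S)^{1/(n-r)}$ and $d_r$. The next Schur complement has determinant $\det S/d_{r+1}<d_{r+1}^{\,n-r-1}$, as required.
\end{IEEEproof}

\begin{theo}\label{trap}
Let $P=xx^*\in\MM$ satisfy $\det R(P)<1$. Every neighborhood of $P$ contains a nonempty open set $U\subset\PP_+$ such that $\Theta(U)\subset U$ and every trajectory starting in $U$ converges geometrically to a rank-one projection in $\MM\setminus\Lo$.
\end{theo}
\begin{IEEEproof}
By (\ref{basic}), $x^*R(P)x=1$. Apply Lemma \ref{flag} to $R(P)$, and let $\bar Q_1=P,\bar Q_2,\dots,\bar Q_r$ be the projections associated with the resulting basis. For $\Lambda\in\PP_+$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, put
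$$
\tau(\Lambda):=\max_{j\le r}\frac{\lambda_{j+1}}{\lambda_j}.
$$
If $\tau(\Lambda)<1$ and $j\le r$, the spectral projection $Q_j(\Lambda)$ associated with the $j$ largest eigenvalues is well defined and continuous in $\Lambda$. Set
$$
\Delta(\Lambda):=\max_{j\le r}\|Q_j(\Lambda)-\bar Q_j\| .
$$
Consider the matrices $\Lambda$ with $\tau(\Lambda),\Delta(\Lambda)<\eta$, where $\eta>0$ is small. We have $\|\Lambda-Q_1(\Lambda)\|\le(n-1)\tau(\Lambda)$, so $\|\Lambda-P\|<n\eta$. Thus $R(\Lambda)$ is close to $R(P)$, and $\kappa I\le R(\Lambda)\le bI$ for a fixed $b$.

{\em Eigenvalues.} Factor $R(\Lambda)$ as in (\ref{LDL}), in an ordered eigenbasis of $\Lambda$. By the continuity noted above, there is $\gamma_0<1$ such that, for all small $\eta$,
$$
d_{j+1}\le\gamma_0d_j\quad(j<r),\qquad\|S\|\le\gamma_0d_r .
$$
With $X:=\diag(\lambda_{r+1},\dots,\lambda_n)$ we can write $\Theta(\Lambda)=N\Lambda'N^*$, where
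$$
N:=\Lambda^{1/2}M\Lambda^{-1/2},\qquad
\Lambda':=\diag(\lambda_1d_1,\dots,\lambda_rd_r,X^{1/2}SX^{1/2}).
$$
The $r$ largest eigenvalues of $\Lambda'$ are $\lambda_1d_1>\dots>\lambda_rd_r$, and the others are at most $\lambda_{r+1}\|S\|$. Hence $\tau(\Lambda')\le\gamma_0\tau(\Lambda)$.

The nonzero off-diagonal entries of $N$ are $M_{ij}\sqrt{\lambda_i/\lambda_j}$ with $i>j$ and $j\le r$, so $\|N-I\|=O(\sqrt\eta)$. By Ostrowski's theorem \cite[Thm.~4.5.9]{HJ}, the $i$th eigenvalue of $N\Lambda'N^*$ is the $i$th eigenvalue of $\Lambda'$ times a factor between the extreme eigenvalues of $NN^*$. Fix $\gamma\in(\sqrt{\gamma_0},1)$. For small $\eta$ we conclude that
\begin{equation}\label{tau}
\tau(\Theta(\Lambda))\le\gamma^2\tau(\Lambda).
\end{equation}

{\em Eigenspaces.} Let $j\le r$ and let $y$ be a unit vector in $\ker Q_j(\Theta(\Lambda))$. From $\kappa\Lambda\le\Theta(\Lambda)\le b\Lambda$ we get
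$$
\kappa\lambda_j\|Q_j(\Lambda)y\|^2\le y^*\Theta(\Lambda)y\le b\lambda_{j+1}.
$$
Orthogonal projections $Q,Q'$ of equal rank satisfy $\|Q-Q'\|=\|Q(I-Q')\|$. Therefore, with $K:=\sqrt{b/\kappa}$,
\begin{equation}\label{rot}
\|Q_j(\Theta(\Lambda))-Q_j(\Lambda)\|\le K\sqrt{\tau(\Lambda)} .
\end{equation}

{\em The trap.} Define
$$
U:=\Big\{\Lambda\in\PP_+:\ \tau(\Lambda)<\eta,\ \ \Delta(\Lambda)+\frac{K\sqrt{\tau(\Lambda)}}{1-\gamma}<\eta\Big\}.
$$
This set is open. It is nonempty, because for small $t>0$ it contains the normalization of $\diag(t,t^2,\dots,t^n)$ in the basis of Lemma \ref{flag}. By (\ref{tau}) and (\ref{rot}), neither of the two quantities defining $U$ increases under $\Theta$, so $\Theta(U)\subset U$.

Along a trajectory in $U$ we have $\tau(\Lambda_k)\le\gamma^{2k}\eta$. By (\ref{rot}), $Q_1(\Lambda_k)$ converges geometrically to a rank-one projection, and so does $\Lambda_k$. The limit is within $n\eta$ of $P$. For small $\eta$ it therefore belongs to $\MM$ and satisfies $\det R<1$, so it is not a solution.
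\end{IEEEproof}

\subsection{Characterization of global convergence}

\begin{theo}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item $I/n$ is a solution, that is,
\begin{equation}\label{trivial}
\int\Psi\,\frac{GG^*}{G^*G}=\frac In .
\end{equation}
\item For every $\Lambda_0\in\PP_+$, the iteration (\ref{PF}) converges geometrically to a point of $\Lop$.
\item There is an open neighborhood $\mathcal N$ of the closure of $\Lop$ such that $\dist(\Lambda_k,\Lo)\to0$ for a dense set of initial conditions in $\mathcal N\cap\PP_+$.
\end{enumerate}
If (\ref{trivial}) fails, there is a rank-one solution $P_\circ$ with the following property. Every neighborhood of $P_\circ$ contains a nonempty open subset of $\PP_+$ whose trajectories all converge to rank-one projections in $\MM\setminus\Lo$.
\end{theo}
\begin{IEEEproof}
Assume 1), so that $q_\circ\equiv1/n$. Let $\Lambda\in\PP_+$ and let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $R(\Lambda)$. By (\ref{trivial}), each $w_i:=n\Psi|v_i^*g|^2$ is a probability density, and $\sum_iw_i=n\Psi$. The $i$th eigenvalue of $R(\Lambda)$ is $\int w_i\,q_\circ/q_\Lambda$. Jensen's inequality gives
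$$
\log\det R(\Lambda)\ge\sum_i\int w_i\log\frac{q_\circ}{q_\Lambda}=nV(\Lambda)\ge0 .
$$
By (\ref{det}), $\lambda(\Lambda_k)\ge\det\Lambda_k\ge\det\Lambda_0$ for all $k$, and Corollary \ref{interior} yields 2). Clearly 2) implies 3).

It remains to prove the last assertion, since it shows that 3) fails whenever 1) does. Suppose that $I/n\notin\Lo$, and set
$$
\Lambda^{(t)}:=(1-t)\Lambda_\circ+tI/n,\qquad 0<t\le1 .
$$
As $\Lo$ is affine, $\Lambda^{(t)}\notin\Lo$, that is, $R(\Lambda^{(t)})\ne I$. We have $\int\Psi/q_\circ=\tr R(\Lambda_\circ)=n$, so the convexity of $s\mapsto1/s$ gives
$$
\tr R(\Lambda^{(t)})=\int\frac{\Psi}{(1-t)q_\circ+t/n}\le(1-t)n+tn=n .
$$
By the arithmetic-geometric mean inequality, $\det R(\Lambda^{(t)})<1$.

By (F2) there is $P_t=x_tx_t^*$ with $q_{P_t}=q_{\Lambda^{(t)}}$. By (F1), $P_t$ has unit trace. Thus $P_t\in\MM$ and $R(P_t)=R(\Lambda^{(t)})$, so Theorem \ref{trap} applies to every $P_t$. Let $P_\circ$ be a limit point of $P_t$ as $t\to0$. It is a rank-one projection with $q_{P_\circ}=q_\circ$, hence an element of $\Lo\cap\PP$. Every neighborhood of $P_\circ$ is a neighborhood of some $P_t$, and the assertion follows.
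\end{IEEEproof}

\begin{rem}
By reachability $gg^*$ is not constant, so (\ref{trivial}) is a nontrivial affine condition on $\Psi$. For each filter bank, the global convergence conjecture of \cite{FRT} therefore fails for an open dense set of priors. When $G^*G\equiv n$, condition (\ref{trivial}) says that the prior already satisfies the moment constraints.
\end{rem}

\begin{rem}
For $n=2$ we have $r=1$ in Lemma \ref{flag}, so $U$ contains all the elements of $\PP_+$ close enough to $P$. The singular elements of $\PP$ close to $P$ are fixed points. Whenever (\ref{trivial}) fails, the projections $P_t$ are thus Lyapunov stable equilibria that are not solutions. This disproves the instability conjecture of \cite{FRT} as well.
\end{rem}

\section{Failure from the standard initial condition}\label{sec:EX}

The traps of Theorem \ref{trap} are close to singular matrices, so one might hope to avoid them by starting from $I/n$. This does not work in general, even for a delay line.

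\begin{prop}\label{example}
Let $G(z)=(z^{-3},z^{-2},z^{-1})^\top$. There is an even rational prior $\Psi\in C_+(\T)$ such that the trajectory of (\ref{PF}) with $\Lambda_0=I/3$ satisfies
$$
\|R(\Lambda_k)-I\|>\frac1{10}\qquad\text{for all }k\ge1 .
$$
\end{prop}
\begin{IEEEproof}
The problem is feasible because $\int GG^*=I$. After a unitary change of basis and the removal of a unimodular scalar factor, we may assume that
$$
G=\begin{bmatrix}p\\ \sqrt2\sin\vartheta\end{bmatrix},\qquad p:=\begin{bmatrix}1\\ \sqrt2\cos\vartheta\end{bmatrix}.
$$
Let $\Psi$ be even and let $\Lambda=\diag(X,s)$, with $X$ real and $2\times2$. Then $G^*\Lambda G$ is even, so $R(\Lambda)$ and $\Theta(\Lambda)$ have the same block structure as $\Lambda$. Their upper blocks are
$$
T:=\int\Psi\frac{pp^\top}{G^*\Lambda G},\qquad X_+:=X^{1/2}TX^{1/2}.
$$
Denote the eigenvalues of $X$ by $\alpha\ge\tau\alpha$, and let $u=(\cos\varphi,\sin\varphi)^\top$ be an eigenvector for $\alpha$.

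{\em An atomic prior.} For $0<\eta<1$, let $\mu_\eta$ be the measure with mass $\eta$ at $\vartheta=0$ and mass $(1-\eta)/2$ at each of $\vartheta=\pm\pi/2$. With $\mu_\eta$ in place of $\Psi$,
$$
T=a\,ee^\top+b\,hh^\top,\qquad e:=(1,0)^\top,\quad h:=(1,\sqrt2)^\top,
$$
where $a\ge(1-\eta)/3$ and $b=\eta/(h^\top Xh)\ge\eta/(3\alpha)$. For $\varphi=0$ we have $u^\top Tu=a+b$, while $\det T=2ab\le(a+b)^2/2$ and $\tr T\le3(a+b)$. By homogeneity in $(a,b)$ and compactness, there is $\varphi_0>0$, independent of $\eta$, such that for $|\varphi|\le\varphi_0$ and all $a,b\ge0$,
$$
\det T\le0.6\,(u^\top Tu)^2,\qquad\tr T\le3.5\,u^\top Tu,\qquad \min_\T u^\top p\ge\tfrac12 .
$$
Let $\mathcal K$ be the compact set of pairs $(\Lambda,\varphi)$ as above with $\Lambda\in\PP$, $\alpha\ge\eta/20$ and $|\varphi|\le\varphi_0$. On $\mathcal K$,
$$
G^*\Lambda G\ge\frac\alpha4\ge\frac\eta{80},\qquad u^\top Tu\ge\frac{a+b}4\ge\frac1{12},\qquad\alpha\,u^\top Tu\ge\frac{\alpha b}4\ge\frac\eta{12}.
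$$

{\em Smoothing.} Let $\Psi$ be the Poisson integral of $\mu_\eta$ at radius $\rho<1$. It is even, rational and positive, has unit mass, and converges weakly to $\mu_\eta$ as $\rho\to1$. The integrands defining $T$ form a compact family of continuous functions as $\Lambda$ ranges over $\mathcal K$, so $T$ converges uniformly on $\mathcal K$. For $\rho$ close to $1$, we therefore have on $\mathcal K$
\begin{equation}\label{three}
\det T\le0.64\,(u^\top Tu)^2,\qquad\tr T\le4\,u^\top Tu,\qquad\alpha\,u^\top Tu\ge\frac\eta{20}.
\end{equation}
The upper block of $\Lambda_1$ is $\frac13\int\Psi pp^\top$, which tends to $\frac13((1-\eta)ee^\top+\eta hh^\top)$ as $\rho\to1$. Choosing first $\eta$ small and then $\rho$ close to $1$, we can ensure both (\ref{three}) and that $\Lambda_1$ satisfies
\begin{equation}\label{inv}
\alpha\ge\frac\eta{20},\qquad|\varphi|+5\pi\sqrt\tau\le\varphi_0 .
\end{equation}

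{\em Invariance.} Suppose that $\Lambda$ satisfies (\ref{inv}), and mark the quantities belonging to $X_+$ by a subscript. By (\ref{three}),
$$
\alpha_+\ge u^\top X_+u=\alpha\,u^\top Tu\ge\frac\eta{20},\qquad
\tau_+=\frac{\tau\alpha^2\det T}{\alpha_+^2}\le0.64\,\tau .
$$
If $w$ is a real unit vector orthogonal to $u$, then
$$
\alpha_+\sin^2(\varphi_+-\varphi)\le w^\top X_+w=\tau\alpha\,w^\top Tw\le4\tau\alpha_+ .
$$
Choosing $\varphi_+$ suitably modulo $\pi$, we get $|\varphi_+-\varphi|\le\pi\sqrt\tau$. Hence $|\varphi_+|+5\pi\sqrt{\tau_+}\le|\varphi|+5\pi\sqrt\tau$, and $\Theta(\Lambda)$ satisfies (\ref{inv}).

It follows that (\ref{three}) holds at every time $k\ge1$. But $\|T-I\|\le0.1$ would imply $\det T\ge0.81>0.64\cdot1.21\ge0.64\,(u^\top Tu)^2$, a contradiction.
\end{IEEEproof}

\section{A globally convergent implementation}\label{sec:CI}

The spectral estimate depends on $\Lambda$ only through $q_\Lambda$. A nearly singular iterate can therefore be replaced by a better conditioned matrix with the same $q_\Lambda$, as suggested in \cite{Baggio}. We use a replacement of the form $\varepsilon I+xx^*$, modeled on the proof of (F3) in \cite{FRT}.

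{\em Corrected iteration.} Given $\Lambda_k\in\PP_+$, set $\Lambda:=\Lambda_k$ and proceed as follows.
\begin{enumerate}
\item While $G^*(\Lambda-2\lambda(\Lambda)I)G>0$ on $\T$, factor this function as $|x^*G|^2$ and replace $\Lambda$ by $2\lambda(\Lambda)I+xx^*$.
\item Call the result $\hat\Lambda_k$, and set $\Lambda_{k+1}:=\Theta(\hat\Lambda_k)$.
\end{enumerate}
We call each replacement in step 1) a {\em correction}. The factorization exists by (F2). It is obtained from one Riccati equation of order $n$ \cite[Appendix]{FRT}, of the same kind as the one used there to evaluate $\Theta$.

A correction leaves $q_\Lambda$ unchanged, and hence also the trace, $m$, $R$ and $V$. It at least doubles $\lambda(\Lambda)$. The loop therefore terminates, and on exit
\begin{equation}\label{exit}
\lambda(\hat\Lambda_k)\ge m(\hat\Lambda_k)/2=m(\Lambda_k)/2 .
\end{equation}
Let $\psi:=\min_\T\Psi$, let $L\ge1$ be a Lipschitz constant of $\vartheta\mapsto g(\vartheta)$, and define
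\begin{equation}\label{mstar}
m_*:=\kappa\Big(\frac{\kappa\psi}{110L}\Big)^2 .
\end{equation}

\begin{theo}\label{global}
Let $\Lambda_0\in\PP_+$ be arbitrary and put $k_0:=\max\{0,\lceil\log_2(m_*/m(\Lambda_0))\rceil\}$. The corrected iteration has the following properties.
\begin{enumerate}
\item For all $k\ge k_0$, we have $m(\Lambda_k)\ge m_*$ and
$$
\frac\sigma2\dist(\Lambda_k,\Lo)^2\le V(\Lambda_k)\le\Big(1-\frac{\sigma m_*^2}2\Big)^{k-k_0}\log\frac1{m_*}.
$$
\item The total number of corrections is at most $C\,(1+\log(1/\lambda(\Lambda_0)))$, where $C$ depends only on $G$ and $\Psi$.
\item The sequence $\Lambda_k$ converges geometrically to a point of $\Lop$, and $\Psi/(G^*\Lambda_kG)$ converges geometrically and uniformly to the solution of Problem \ref{AP}.
\end{enumerate}
\end{theo}
\begin{IEEEproof}
By (\ref{exit}) and Lemma \ref{growth} in the Appendix, $m(\Lambda_{k+1})\ge\min\{2m(\Lambda_k),m_*\}$. For $k\ge k_0$ we thus have $m(\hat\Lambda_k)\ge m_*$ and $\lambda(\hat\Lambda_k)\ge m_*/2$. Applying (\ref{rate}) to $\hat\Lambda_k$ and using Lemma \ref{convex} proves 1). Likewise, (\ref{length}) gives
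\begin{equation}\label{drift}
\sum_{k\ge k_0}\|\Lambda_{k+1}-\hat\Lambda_k\|_F\le D:=4\sqrt{\frac{\log(1/m_*)}{\sigma m_*^3}} .
\end{equation}

To prove 2), we follow the smallest eigenvalue, which always lies in $(0,1]$. A correction at least doubles it, and by (\ref{basic}) an application of $\Theta$ multiplies it by at least $\kappa$. Hence at most
$$
\log_2\frac1{\lambda(\Lambda_0)}+k_0\log_2\frac1\kappa
$$
corrections occur at times $k\le k_0$, where $k_0\le1+\log_2(1/\lambda(\Lambda_0))$.

For $k>k_0$ we have $\lambda(\Lambda_k)\ge\kappa m_*/2$, so each further correction raises the smallest eigenvalue by at least $\kappa m_*/2$. By (\ref{drift}), the remaining applications of $\Theta$ lower it by at most $D$ in total. There are therefore at most $2(1+D)/(\kappa m_*)$ further corrections, and 2) follows.

For all large $k$ we now have $\hat\Lambda_k=\Lambda_k$. The sequence is then a trajectory of (\ref{PF}) with $\lambda(\Lambda_k)\ge m_*/2$, and Corollary \ref{interior} applies. The convergence of the spectral estimates follows from $|q_{\Lambda_k}-q_\circ|\le\dist(\Lambda_k,\Lo)$ and 1).
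\end{IEEEproof}

\section{Conclusions}\label{sec:C}

The local convergence theorem of \cite{FRT} extends to a global one only when $I/n$ already solves the dual problem. In all other cases there are open sets of initial conditions from which the iterates collapse to a rank-one matrix before the constraints are met. Rescaling the smallest eigenvalue by spectral factorization removes this obstruction. After finitely many such corrections, the original iteration converges geometrically to a positive definite solution.

The constants in Theorems \ref{basin} and \ref{global} are conservative and have not been optimized. We have also not determined whether every trajectory of the uncorrected iteration has a single limit when (\ref{trivial}) fails.

\appendix
The following estimate shows that $\Theta$ pushes $q_\Lambda$ away from zero whenever the smallest eigenvalue of $\Lambda$ is comparable with $m(\Lambda)$.

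\begin{lem}\label{growth}
Let $\Lambda\in\PP_+$ and $m=m(\Lambda)$. If $\lambda(\Lambda)\ge m/2$, then $m(\Theta(\Lambda))\ge\min\{2m,m_*\}$, with $m_*$ given by (\ref{mstar}).
\end{lem}
\begin{IEEEproof}
If $m>m_*/\kappa$, the claim follows from $\Theta(\Lambda)\ge\kappa\Lambda$. Assume then that $\sqrt m\le\kappa\psi/(110L)$. Fix $\vartheta$, and put $y:=\Lambda^{1/2}g(\vartheta)$ and $s:=\|y\|^2=q_\Lambda(\vartheta)\le1$. We show that
$$
q_{\Theta(\Lambda)}(\vartheta)=y^*R(\Lambda)y=\int\Psi\frac{|y^*g|^2}{q_\Lambda}\ge2m .
$$
If $s\ge2m/\kappa$, this follows from $R(\Lambda)\ge\kappa I$.

Suppose that $s<2m/\kappa$. Since $\psi\le1\le L$ and $\kappa\le1/2$, we have
$$
s\le\frac{\sqrt m}{55},\qquad\sqrt s\le\frac{\psi}{110L}.
$$
Consider the arc $|\omega-\vartheta|\le\sqrt s/L$, which has normalized length $\sqrt s/(\pi L)$. On it $\|g(\omega)-g(\vartheta)\|\le\sqrt s$. As $\|\Lambda^{1/2}\|\le1$, it follows that
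$$
q_\Lambda(\omega)=\|\Lambda^{1/2}g(\omega)\|^2\le4s .
$$
Moreover $y^*g(\vartheta)=g(\vartheta)^*\Lambda^{1/2}g(\vartheta)\ge\sqrt{m/2}$, so on the same arc
$$
|y^*g(\omega)|\ge\sqrt{m/2}-s\ge\sqrt m/2 .
$$
Restricting the integral to this arc gives
$$
y^*R(\Lambda)y\ge\psi\,\frac{\sqrt s}{\pi L}\,\frac{m}{16s}=\frac{\psi m}{16\pi L\sqrt s}\ge\frac{110}{16\pi}\,m>2m .
$$
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony, and B. Andrews, ``Convergence of the iterates of descent methods for analytic cost functions,'' {\em SIAM J. Optim.}, vol.~16, 2005.

\bibitem{Baggio} G. Baggio, ``Further results on the convergence of the Pavon--Ferrante algorithm for spectral estimation,'' {\em IEEE Trans. Automat. Control}, vol.~63, 2018; arXiv:1612.03570.

\bibitem{BGL} C. I. Byrnes, T. T. Georgiou, and A. Lindquist, ``A new approach to spectral estimation: A tunable high-resolution spectral estimator,'' {\em IEEE Trans. Signal Process.}, vol.~48, 2000.

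\bibitem{FPR} A. Ferrante, M. Pavon, and F. Ramponi, ``Further results on the Byrnes-Georgiou-Lindquist generalized moment problem,'' in {\em Modeling, Estimation and Control}. Springer, 2007.

\bibitem{FRT} A. Ferrante, F. Ramponi, and F. Ticozzi, ``On the convergence of an efficient algorithm for Kullback-Leibler approximation of spectral densities,'' {\em IEEE Trans. Automat. Control}, vol.~56, pp.~506--515, 2011; arXiv:0911.0434. Section numbers refer to the arXiv version.

\bibitem{GL} T. T. Georgiou and A. Lindquist, ``Kullback-Leibler approximation of spectral density functions,'' {\em IEEE Trans. Inform. Theory}, vol.~49, 2003.

\bibitem{Horn} A. Horn, ``On the eigenvalues of a matrix with prescribed singular values,'' {\em Proc. Amer. Math. Soc.}, vol.~5, 1954.

\bibitem{HJ} R. A. Horn and C. R. Johnson, {\em Matrix Analysis}. Cambridge University Press, 1985.

\bibitem{LCL} C.-M. Lin, H.-C. Cheng, and Y.-H. Li, ``Maximum-likelihood quantum state tomography by Cover's method with non-asymptotic analysis,'' arXiv:2110.00747, 2021.

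\bibitem{Murk} S. Murk, I. Tan, F. M\"uller, and D. \v{S}afr\'anek, ``Connecting quantum tomography and quantum retrodiction,'' arXiv:2606.23777, 2026.

\bibitem{Oberender} F. Oberender, ``On spurious fixed points in iterative maximum likelihood reconstruction for quantum tomography,'' arXiv:2508.14549, 2025.

\bibitem{PF} M. Pavon and A. Ferrante, ``On the Georgiou-Lindquist approach to constrained Kullback-Leibler approximation of spectral densities,'' {\em IEEE Trans. Automat. Control}, vol.~51, 2006.

\bibitem{Sidajaya} P. Sidajaya, C. C. Aw, M. Liu, and V. Scarani, ``Tomographic limits of the Petz recovery map,'' arXiv:2608.21309, 2026.

\end{thebibliography}

\end{document}
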